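\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\dv}{div}

\title{Sharp Vorticity Conditions for Full-Density Stagnation Points\\ and the Stokes Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the continuous vorticity functions $f$ for which the Stokes conjecture holds for periodic gravity water waves. If $F$ is the primitive of $f$, then every stagnation point of every periodic wave is a corner of $120^\circ$ if and only if $\int_0 dz/\sqrt{F^-(z)}$ diverges. No sign or monotonicity condition on $f$, and no a priori gradient bound, is assumed. We also prove local versions, and show by an example that their one exceptional case occurs.

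In every dimension, we prove that the Almgren frequency at a full-density point has a finite limit for a class of nonlinearities that contains $\pm z|\log z|^p$ for all $p\le2$. The exponent $2$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain that meets $\{x_n=0\}$. Let $f\in C([0,\infty))$ and $F(z)=\int_0^zf$. We consider nonnegative solutions of
\begin{equation}\label{eq:P}
\Delta u=-f(u)\ \text{ in }\Omega\cap\{u>0\},\qquad |\nabla u|^2=x_n\ \text{ on }\Omega\cap\partial\{u>0\},
\end{equation}
that vanish in $\{x_n\le0\}$. For $n=2$, $u$ is the stream function of a steady gravity wave with vorticity function $f$, drawn upside down. The free boundary points on $\{x_n=0\}$ are the \emph{stagnation points}. The Stokes conjecture asserts that the surface has a corner of $120^\circ$ at each of them.

Place a stagnation point at the origin and write $\chi=\chi_{\{u>0\}}$. The theory of V\u arv\u aruc\u a and Weiss starts from the hypothesis
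\begin{equation}\label{eq:growth}
|\nabla u|^2\le Cx_n^+\quad\text{near }0
\end{equation}
and from the following formula.

\begin{theorem}[{\cite[Theorem 3.4 and Lemma 4.4]{VW12}}]\label{thm:weiss}
Let $u$ be a variational solution (Definition \ref{def:sol}) satisfying \eqref{eq:growth}. Put
\begin{gather*}
J(r)=\int_{\partial B_r}u^2,\qquad M(r)=r^{-n-1}\int_{B_r}\bigl(|\nabla u|^2-uf(u)+x_n\chi\bigr)-\tfrac32r^{-n-2}J(r),\\
K(r)=r\int_{\partial B_r}\bigl(2F(u)-uf(u)\bigr)+\int_{B_r}\bigl((n-2)uf(u)-2nF(u)\bigr),
\end{gather*}
and $Zu=x\cdot\nabla u-\frac32u$. Then $M$ is locally absolutely continuous for small $r>0$,
\begin{equation}\label{eq:weiss}
rM'(r)=2r^{-n-2}\int_{\partial B_r}(Zu)^2+r^{-n-1}K(r)\quad\text{a.e.},
\end{equation}
and $M(0^+)=\lim_{r\to0}r^{-n-1}\int_{B_r}x_n^+\chi$ exists.
\end{theorem}

When $n=2$ and the surface is an injective curve, a stagnation point is a Stokes corner, a cusp, or a horizontally flat point \cite{VW12}. Cusps were recently ruled out by Du, Pu and Yang \cite{DPY}. The conjecture is therefore a question about flat points. These belong to the set $\Sigma^u$ of stagnation points of \emph{full density}, where $M(0^+)=\int_{B_1}x_n^+$. They are studied through the frequency and the normalized rescalings
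\[
D(r)=\frac r{J(r)}\int_{B_r}\bigl(|\nabla u|^2-uf(u)\bigr),\qquad \phi_r(x)=\frac{u(rx)}{\sqrt{r^{1-n}J(r)}}.
\]
V\u arv\u aruc\u a and Weiss proved that $D(0^+)$ exists and is finite if $|f(z)|\le Cz$. They excluded flat points on curves under this condition, and also when $f\ge0$ near $0$. Du and Yang \cite{DY} obtained the same conclusions when, for small $z$,
\begin{equation}\label{eq:DY}
f^+(z)\le Cz,\qquad f^-(z)\le Cz(1+|\log z|),\qquad |zf(z)-2F(z)|\le Cz^2 .
\end{equation}
Here $t^\pm=\max\{\pm t,0\}$. To our knowledge these are the most general conditions known. On the other hand, flat points do occur when $f(0)<0$. The aim of this paper is to locate the threshold.

\subsection{Main results}

\begin{assumption}\label{ass}
We have $f=f_1+f_2$ with $f_1,f_2$ continuous and, for some $z_0<1/e$,
\[
|zf_1(z)-2F_1(z)|\le Cz^2|\log z|,\qquad |f_2(z)|\le Cz|\log z|^{3/2}\qquad(0<z<z_0),
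\]
where $F_i(z)=\int_0^zf_i$.
\end{assumption}

Since $(F_1/z^2)'=(zf_1-2F_1)/z^3$, the assumption implies
\begin{equation}\label{eq:log2}
|F_i(z)|+z|f_i(z)|\le Cz^2\log^2z\qquad(i=1,2).
\end{equation}
It covers every $f$ with $|f(z)|\le Cz|\log z|^{3/2}$, however it oscillates, and in particular the class \eqref{eq:DY}. It also covers $f(z)=\pm z|\log z|^p$ for $p\le2$.

\begin{main}\label{I}
Let $u$ be a variational solution satisfying \eqref{eq:growth}, let $0\in\Sigma^u$, and let $f$ satisfy Assumption \ref{ass}. Then $N=D(0^+)$ exists, $\frac32\le N<\infty$, and $\|\phi_r\|^2_{W^{1,2}(B_1)}\le2N$ for small $r$. If $n=2$, then $N\ge2$ is an integer and, in polar coordinates,
\[
\phi_r\to\sqrt{2/\pi}\,\rho^N|\sin N\theta|\,\chi_{\{0<\theta<\pi\}}\quad\text{strongly in }W^{1,2}(B_1).
\]
The finiteness of $D(0^+)$ fails in every dimension for $f(z)=-z|\log z|^p$ with $p>2$.
\end{main}

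For the Stokes conjecture much less is needed. Put $G(z)=\int_0^z\sqrt{F^-(s)}\,ds$. For $\kappa\ge0$ consider the condition
\begin{equation}
\int_0^\varepsilon\frac{dz}{\sqrt{(\kappa G(z)-F(z))^+}}=\infty\quad\text{for every }\varepsilon>0,\tag{$O_\kappa$}
\end{equation}
with $1/0=\infty$. It becomes weaker as $\kappa$ decreases, and $(O_0)$ reads $\int_0dz/\sqrt{F^-}=\infty$. We call a stagnation point a \emph{Stokes corner} if the free boundary near it consists of two graphs, $C^1$ up to the point, with slope $-1/\sqrt3$ on the left and $1/\sqrt3$ on the right. Surface arcs and periodic waves are defined in Section \ref{sec:not}. The next two theorems do not assume \eqref{eq:growth}.

\begin{main}\label{II}
Let $n=2$, let $f$ be continuous, and let $u$ be a weak solution with a surface arc $\sigma$ through the stagnation point $\sigma(0)=0$.
\begin{enumerate}
\item[(i)] If $(O_\kappa)$ holds for some $\kappa>0$, then $0$ is a Stokes corner.
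\item[(ii)] If $(O_0)$ holds, then $0$ is a Stokes corner, unless one of the half-arcs $\sigma((-\infty,0])$, $\sigma([0,\infty))$ lies entirely in $\{x_2=0\}$.
\end{enumerate}
\end{main}

\begin{main}\label{III}
Let $f$ be continuous. Every stagnation point of every periodic wave with vorticity function $f$ is a Stokes corner if and only if $(O_0)$ holds.
\end{main}

The failure of $(O_0)$ produces a laminar flow with a stagnant flat surface. Theorem \ref{III} says that this is the only obstruction.

\begin{example}
Each of the following implies $(O_\kappa)$ for all $\kappa>0$.
\begin{enumerate}
\item[(a)] $F(z)\ge-Cz^2\log^2z$ near $0$, since then $G\le Cz^2|\log z|$. This includes $f\ge0$, the class \eqref{eq:DY} and Assumption \ref{ass}, and it puts no restriction on $f^+$.
\item[(b)] $f(z)=z^\alpha\sin\log z$ with $0<\alpha<1$. Here $G=o(z^{1+\alpha})$, so $F>\kappa G$ on intervals accumulating at $0$.
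\item[(c)] $f\le0$ near $0$ and $(O_0)$ holds. Now $F^-$ is nondecreasing, so $G\le z\sqrt{F^-}$. If $F^-\ge z^2$ near $0$, the integrands in $(O_\kappa)$ and $(O_0)$ are comparable. Otherwise $F^-(z_j)<z_j^2$ for some $z_j\to0$, and the integral over $(0,z_j)$ is at least $(1+\kappa)^{-1/2}$.
\end{enumerate}
Thus, if $f$ has one sign near $0$, then $(O_0)$ is also necessary and sufficient for the local Stokes conjecture.
\end{example}

\begin{remark}
The exception in Theorem \ref{II}(ii) cannot be dropped; see Example \ref{ex:circles}. Two questions remain open. For sign-changing $f$, we do not know the exact condition that excludes a stagnant half-arc in the purely local problem. We also do not know whether $|f(z)|\le Cz\log^2z$ alone suffices in Theorem \ref{I}. By (a), it does suffice for the Stokes conjecture.
\end{remark}

The main new step towards Theorem \ref{I} is a strong unique continuation property.

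\begin{proposition}[Finite order of vanishing]\label{prop:order}
Under the hypotheses of Theorem \ref{I}, there is $m\ge1$ such that $\int_{B_r}u^2\ge r^m$ for all small $r$.
\end{proposition}

Theorems \ref{II} and \ref{III} use no frequency. They rest on comparison with one-dimensional profiles and on a planar crossing argument.

\subsection{Organization of the paper}
Section \ref{sec:not} fixes the notions of solution. Proposition \ref{prop:order} is proved in Section \ref{sec:order}, and the positive assertions of Theorem \ref{I} in Section \ref{sec:freq}. Section \ref{sec:arc} derives \eqref{eq:growth} on a surface arc and reduces Theorem \ref{II} to the exclusion of flat points, which is carried out in Section \ref{sec:flat}. Section \ref{sec:ex} contains the examples and completes the proofs.

\subsection{Related works and historical notes}
The irrotational Stokes conjecture was proved for symmetric monotone waves by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Plo}. The structural assumptions were removed in \cite{VW11}. With vorticity, the alternative between a corner and a horizontal tangent goes back to V\u arv\u aruc\u a \cite{Var}. Cusps were excluded under \eqref{eq:growth} by McCurdy \cite{McC} for $f=0$, and in \cite{DPY} for all continuous $f$. For $f=0$, Du, Yang and Zhang \cite{DYZ} proved \eqref{eq:growth} for all planar variational solutions by means of the Hopf differential. Our Lemma \ref{lem:growth} allows vorticity, but is more elementary and needs a surface arc.

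For monotone absorption, $(O_0)$ is V\'azquez's condition for the strong maximum principle \cite{Vaz}. The proof of Theorem \ref{II}(i) adapts his radial barrier and Oddson's barrier in a cone \cite{Odd}. Measuring $u$ through the inverse of a one-dimensional profile is a classical device; see \cite{CGS}. The Gaussian averages in Section \ref{sec:order} are modelled on Poon's parabolic frequency \cite{Poon}, and the exponent $3/2$ in Assumption \ref{ass} corresponds to Meshkov's exponent for general potentials \cite{Mes}. Once Proposition \ref{prop:order} is known, we use the modified Weiss functional of \cite{DY}. To identify the planar blow-up we use the Hopf differential in place of the concentration-compactness argument of \cite{VW12,DY}.

\section{Notations and notions of solutions}\label{sec:not}

Balls $B_r$ are centered at $0$ unless a center is shown. Integrals are taken with respect to volume or surface measure, and $C,c$ denote positive constants that may depend on $u$ and $f$. We use the solution classes of \cite{VW12,DY}.

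\begin{definition}\label{def:sol}
A \emph{variational solution} is a function $u\in W^{1,2}_{\rm loc}(\Omega)\cap C(\Omega)\cap C^2(\{u>0\})$, with $u\ge0$ and $u=0$ in $\{x_n\le0\}$, such that
\begin{equation}\label{eq:dom}
\int\bigl(|\nabla u|^2-2F(u)\bigr)\dv\xi-2\nabla u\,D\xi\,\nabla u+\chi\,(x_n\dv\xi+\xi_n)=0
\end{equation}
for all $\xi\in C^1_c(\Omega;\R^n)$. It is a \emph{weak solution} if, in addition, its free boundary in $\{x_n>0\}$ is locally a $C^{2,\alpha}$ hypersurface.
\end{definition}

\begin{definition}
Let $n=2$. A \emph{surface arc} is a homeomorphism $\sigma=(\sigma_1,\sigma_2)$ of $\R$ onto a relatively open subset $\Gamma$ of $\Omega\cap\partial\{u>0\}$. A \emph{periodic wave} is a weak solution in a horizontal strip, $L$-periodic in $x_1$, whose whole free boundary is a surface arc with $\sigma(t+1)=\sigma(t)+Le_1$. Laminar flows and overhanging profiles are allowed.
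\end{definition}

A variational solution satisfies $\Delta u=-f(u)$ in $\{u>0\}$, and $\Delta u+f(u)\chi$ is a nonnegative measure. Testing the equation with $\zeta(u-\varepsilon)^+$ and letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:energy}
\int\zeta\bigl(|\nabla u|^2-uf(u)\bigr)=-\int u\nabla u\cdot\nabla\zeta
\end{equation}
for Lipschitz $\zeta$ with compact support.

Suppose that \eqref{eq:growth} holds and $0\in\Sigma^u$. Put $j(r)=r^{-n-2}J(r)$ and $w(r)=M(r)-M(0^+)$. Then $j$ is bounded near $0$, and \eqref{eq:energy} gives, for a.e.\ small $r$,
\begin{equation}\label{eq:j}
\tfrac12rj'=r^{-n-2}\int_{\partial B_r}uZu=w+r^{-n-1}\int_{B_r}x_n^+(1-\chi)\ge w .
\end{equation}

\section{Finite order of vanishing}\label{sec:order}

\begin{proof}[Proof of Proposition \ref{prop:order}]
\step1 \emph{Gaussian averages.} Fix a small $\delta$ such that $u<z_0$ in $\overline{B_\delta}$ and $j(\delta)>0$. Split $K=K_1+K_2$ according to $f=f_1+f_2$. For $r\le\delta$ put
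\[
W(r)=w(r)+r^{-n-1}\int_{B_r}uf_2(u),
\]
so that $W(0^+)=0$. Choose $k\ge0$ with $kj(\delta)\ge W(\delta)$. Outside $B_\delta$, replace $u$ by its homogeneous extension of degree $\frac32+k$, and put $W(r)=W(\delta)+k(j(r)-j(\delta))$ for $r>\delta$.

By the divergence theorem,
\[
K_2=2\int_{B_r}f_2(u)\,x\cdot\nabla u-r\int_{\partial B_r}uf_2(u)+(n-2)\int_{B_r}uf_2(u).
\]
Hence \eqref{eq:weiss} and \eqref{eq:j} give, for a.e.\ $r>0$,
\begin{align*}
W&\le r^{-n-2}\int_{\partial B_r}uZu+\chi_{\{r<\delta\}}\,r^{-n-1}\int_{B_r}uf_2(u),\\
rW'&=2r^{-n-2}\int_{\partial B_r}(Zu)^2+\chi_{\{r<\delta\}}\,r^{-n-1}\Bigl(K_1+2\int_{B_r}f_2(u)Zu\Bigr).
\end{align*}
For $r>\delta$ these hold because $Zu=ku$. For $0<\rho\le1$ define
\[
\hat q(\rho)=\int_0^\infty q(\rho s)s^{n+2}e^{-s^2}ds,\qquad
\langle a,b\rangle=\rho^{-n-3}\int_{\R^n}ab\,e^{-|x|^2/\rho^2},
\]
and let $\|\cdot\|$ be the associated norm. Let $g=\frac12\rho^2\bigl(1-e^{(|x|^2-\delta^2)/\rho^2}\bigr)^+f_2(u)$. The map $q\mapsto\hat q$ commutes with $r\,d/dr$. By Fubini's theorem,
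\begin{equation}\label{eq:gauss}
\hat\jmath=\|u\|^2,\quad \tfrac12\rho\hat\jmath\,'=\langle u,Zu\rangle,\quad \hat W\le\langle u,Zu+g\rangle,\quad \rho\hat W'=2\langle Zu,Zu+g\rangle+E,
\end{equation}
where
\[
|E|\le C\rho^{-n-3}\int_{B_\delta}\Bigl(|x|^2\,|uf_1(u)-2F_1(u)|+\rho^2\bigl(|uf_1(u)|+|F_1(u)|\bigr)\Bigr)e^{-|x|^2/\rho^2}.
\]
Also $\hat W(0^+)=0$, and $\hat\jmath$ is bounded on $(0,1]$.

\step2 \emph{The errors.} Put
\[
\Phi(\rho)=\sup_{s\le\rho}\hat\jmath(s),\qquad y(\rho)=\log\frac{e^2\Phi(1)}{\rho\,\Phi(\rho)}\ge2 .
\]
Both are locally Lipschitz, and $y$ is decreasing. For every $\varepsilon>0$ we have $\Phi(\rho)\ge e^{-\varepsilon^2/\rho^2}\int_{B_\varepsilon}u^2$, and this integral is positive. Therefore
\begin{equation}\label{eq:apriori}
\rho^2y(\rho)\to0\quad\text{as }\rho\to0.
\end{equation}
Let $L=n+5$. Consider first the part of $B_\delta$ where $u\ge e^{-Ly}$ and $|x|^2\le L\rho^2y$. There, Assumption \ref{ass} and \eqref{eq:log2} bound the bracket in $E$ by $C\rho^2y^2u^2$, and they bound $g^2$ by $C\rho^4y^3u^2$. On the rest of $B_\delta$ both quantities are at most $Cu$, and either $u$ or the Gaussian is less than $e^{-Ly}$. This part contributes at most $C\rho^{-n-3}e^{-Ly}\le C\rho^2\Phi$. In view of \eqref{eq:apriori},
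\[
|E|+\|g\|^2\le\omega\Phi,\qquad\text{where }\omega=C_1\rho^2y^2.
\]
Completing the square in \eqref{eq:gauss}, we obtain
\begin{equation}\label{eq:What}
\rho\hat W'\ge2\|Zu+g/2\|^2-\omega\Phi .
\end{equation}
The function $\rho\Phi y^2=e^2\Phi(1)y^2e^{-y}$ is nondecreasing in $\rho$. Integrating \eqref{eq:What} from $0$ therefore gives
\[
\eta:=\hat W/\Phi\ge-\omega .
\]

\step3 \emph{A differential inequality.} Put $d=\rho\Phi'/(2\Phi)\ge0$ and $c=\langle u,g\rangle/\Phi$. Then $|c|\le\sqrt\omega\le1+\omega$. At a.e.\ $\rho$, either $d=0$, or $\Phi=\|u\|^2$ and $d\,\Phi=\langle u,Zu\rangle$. In the second case $\eta\le d+c$ by \eqref{eq:gauss}, and the Cauchy--Schwarz inequality gives
\[
\|Zu+g/2\|^2\ge(d+c/2)^2\Phi\ge d(d+c)\Phi.
\]
Let a dot denote differentiation in $t=\log(1/\rho)$. In both cases,
\[
d(d+c-\eta)\ge0,\qquad \dot\eta\le\omega-2d(d+c-\eta),\qquad \dot y=1+2d .
\]
Distinguishing whether $d+c-\eta\ge1$ or not, we see that $d\le d(d+c-\eta)+\eta^++2+\omega$. Consequently
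\begin{equation}\label{eq:ode}
\frac d{dt}(y+\eta)\le5+2\eta^++3\omega,\qquad \frac d{dt}\eta^+\le\omega .
\end{equation}
By \eqref{eq:apriori}, $\omega\le y/100$ for large $t$. Then $Q=y+\eta+8\eta^++20$ satisfies $Q\ge y/2$ and $\dot Q\le5+2\eta^++11\omega\le Q/4$. Hence $y\le C\rho^{-1/4}$ and $\omega\le C\rho^{3/2}$. Returning to \eqref{eq:ode}, we find that $\eta^+$ is bounded and then that $y\le Ct$. Thus $\Phi(\rho)\ge\rho^C$ for small $\rho$.

\step4 \emph{Conclusion.} By \eqref{eq:gauss}, $\frac12\rho\hat\jmath\,'\ge(\eta-c)\Phi\ge-C\rho^{3/4}\Phi$. Integrating over $(s,\rho)$ and taking the supremum in $s$, we get $\hat\jmath(\rho)\ge\Phi(\rho)/2\ge\rho^C/2$ for small $\rho$. Now take $\rho=r^2$. The region $\{|x|>r\}$ contributes $O(e^{-1/(2r^2)})$ to $\|u\|^2$, and the proposition follows.
\end{proof}

\section{The frequency and the blow-up limit}\label{sec:freq}

We prove the positive assertions of Theorem \ref{I}. Let $r$ be small and $\ell=|\log r|$. Splitting \eqref{eq:log2} at $z=r^m$ gives
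\[
|F(u)|+u|f(u)|\le C\ell^2(u^2+r^{2m})\quad\text{in }B_r.
\]
With $\zeta=(r^2-|x|^2)^+$, \eqref{eq:energy} becomes
\[
rJ(r)=\int_{B_r}nu^2+\bigl(|\nabla u|^2-uf(u)\bigr)(r^2-|x|^2).
\]
Together with Proposition \ref{prop:order}, this yields
\begin{equation}\label{eq:small}
r^m\le\int_{B_r}u^2\le rJ(r),\qquad |K(r)|+\int_{B_r}\bigl(|F(u)|+u|f(u)|\bigr)\le Cr\ell^2J(r).
\end{equation}
In particular $r^{-n-1}|K|\le rj/2$.

\subsection{The frequency limit}
With \eqref{eq:small} in hand, we can follow \cite{DY}. Put $d=D-\frac32$ and
\[
V(r)=\frac r{J(r)}\int_{B_r}x_n^+(1-\chi),\qquad Y(r)=\frac1{J(r)}\int_{\partial B_r}\bigl(x\cdot\nabla u-D(r)u\bigr)^2 .
\]
By \eqref{eq:j}, $rj'=2dj$ and $w=(d-V)j$. By \eqref{eq:weiss}, the function $\Psi=w+rj$ satisfies
\[
r\Psi'\ge2j(Y+d^2+rd)+rj/2\ge0 .
\]
Since $\Psi(0^+)=0$, we have $H:=\Psi/j=d-V+r\ge0$. Moreover,
\[
rH'\ge2Y+2dV+r/2=2Y+2V(H+V-r)+r/2\ge2Y+V^2 .
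\]
Thus $H(0^+)\in[0,\infty)$ exists and
\begin{equation}\label{eq:int}
\int_0(Y+V^2)\,\frac{dr}r<\infty .
\end{equation}
It follows that $\int_r^{2r}|d|\,ds/s\le C$, so $j(s)$ and $j(r)$ are comparable for $s\in[r,2r]$. The integral defining $V$ is nondecreasing in $r$, so $V(r)\le CV(s)$ for such $s$. By \eqref{eq:int}, $V(r)\to0$. Hence $D(r)\to N:=\frac32+H(0^+)$.

Finally, \eqref{eq:small} gives
\begin{equation}\label{eq:norms}
\int_{B_1}\phi_r^2\le1,\qquad\int_{B_1}|\nabla\phi_r|^2=D(r)+O(r^2\ell^2)\to N .
\end{equation}
As $N+1<2N$, this proves the $W^{1,2}$ bound.

\subsection{Strong convergence in two dimensions}
Let $n=2$, and let $\phi_r\rightharpoonup\phi_0$ weakly in $W^{1,2}(B_1)$ along a sequence $r\to0$. By \eqref{eq:int}, the comparability of $j$, and $D(r)\to N$,
\begin{equation}\label{eq:rad}
x\cdot\nabla\phi_r-N\phi_r\to0\quad\text{in }L^2(B_1\setminus B_\varepsilon)\text{ for every }\varepsilon>0.
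\end{equation}
So $\phi_0=\rho^Ng(\theta)$ with $g\in W^{1,2}(S^1)$, $g\ge0$, and $g=0$ on $[\pi,2\pi]$. Compactness of the trace gives $\int g^2=1$.

Rescale \eqref{eq:dom}, and take $\xi$ supported in the open upper half-disc $B_1^+$. Since $\int(x_2\dv\xi+\xi_2)=0$, we may replace $\chi$ by $\chi-1$. Using \eqref{eq:small}, we get
\[
\Bigl|\int|\nabla\phi_r|^2\dv\xi-2\nabla\phi_rD\xi\,\nabla\phi_r\Bigr|\le C_\xi\bigl(r^2\ell^2+V(r)\bigr)\to0 .
\]
This says that $T_r=(\partial_1\phi_r-i\partial_2\phi_r)^2$ satisfies $\bar\partial T_r\to0$ in distributions in $B_1^+$. The $T_r$ are bounded in $L^1$, so by Weyl's lemma a subsequence converges in distributions to a holomorphic function. On the other hand, by \eqref{eq:rad},
\[
\operatorname{Im}\bigl((x_1+ix_2)^2T_r\bigr)=-2(x\cdot\nabla\phi_r)\,\partial_\theta\phi_r\to-N\rho^{2N}(g^2)' .
\]
The limit is therefore harmonic, and $(g^2)'=a\sin2N\theta+b\cos2N\theta$ on $(0,\pi)$.

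Now $g(\theta)^2\le\theta\int_0^\theta|g'|^2=o(\theta)$, so $b=0$ and $g=c|\sin N\theta|$ on $(0,\pi)$. Since $g(\pi)=0$, $N$ is an integer, and the normalization gives $c=\sqrt{2/\pi}$. The limit does not depend on the sequence. It satisfies $\int_{B_1}|\nabla\phi_0|^2=N$, so the convergence is strong by \eqref{eq:norms}. \qed

\section{Stagnation points on a surface arc}\label{sec:arc}

In this section and the next, $n=2$, $f$ is any continuous function, and $u$ is a weak solution with a surface arc $\sigma$, $\sigma(0)=0$.

By the Schoenflies theorem, every compact subarc through $0$ has arbitrarily thin neighborhoods that $\Gamma$ divides into two connected sides free of free boundary points. One side meets $\{x_2<0\}$, so $u=0$ there, and hence $u>0$ on the other side. At points of $\Gamma\cap\{x_2>0\}$, $u$ is thus $C^1$ up to the boundary from one side, and \eqref{eq:dom} gives $|\nabla u|^2=x_2$. Near such points $\Delta u+f(u)\chi$ is $\sqrt{x_2}$ times arclength on $\Gamma$.

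Write $\|u\|_r=\sup_{B_r}u$ and $\Lambda_r=\sup_{B_r}|f(u)|$. The function $u+\Lambda_{2r}x_2^2/2$ is subharmonic in the upper half of $B_{2r}$ and vanishes on the flat side. Hence, with an absolute constant $C_0$,
\begin{equation}\label{eq:half}
u(x)\le C_0\,\frac{x_2^+}r\bigl(\|u\|_{2r}+\Lambda_{2r}r^2\bigr)\quad\text{in }B_r .
\end{equation}

\begin{lemma}\label{lem:growth}
The bound \eqref{eq:growth} holds.
\end{lemma}

\begin{proof}
Let $|f(u)|\le\Lambda$ near $0$. Take $x$ near $0$ with $u(x)>0$, a nearest zero $q\in\Gamma$, and $d=|x-q|\le x_2$. In $B_d(x)$, compare $u$ with the harmonic function that has the same boundary values. The difference at $\xi$ is at most $\Lambda(d^2-|\xi-x|^2)/4$, and the Poisson formula gives
\[
|\nabla u(x)|\le C\Bigl(\frac{u(x)}d+\Lambda d\Bigr),\qquad u(\xi)\ge a\,(d-|\xi-x|),\quad\text{where } a=\frac{u(x)}{2d}-\Lambda d .
\]
It suffices to show that $a\le\sqrt{q_2}$, since $q_2\le2x_2$. If $q_2>0$, this is the Bernoulli condition.

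Suppose that $q_2=0$ and $a>0$, and put $u_r(\xi)=u(q+r\xi)/r$. By \eqref{eq:half}, $0\le u_r\le C\xi_2^+$. Also $\Delta u_r=O(r)$ on compact subsets of $\{\xi_2>0\}$. A subsequence converges in $C^1_{\rm loc}(\{\xi_2>0\})$ to a harmonic function between $a\xi_2$ and $C\xi_2$, hence to $\alpha\xi_2$ with $\alpha\ge a$. Caccioppoli's inequality gives $\int_{B_R\cap\{|\xi_2|<\varepsilon\}}|\nabla u_r|^2\le C_R\varepsilon$. So $u_r\to\alpha\xi_2^+$ strongly in $W^{1,2}_{\rm loc}(\R^2)$. In the rescaled identity \eqref{eq:dom}, the terms containing $F$ and $\chi$ tend to zero. In the limit we find $\alpha^2\int_{\{\xi_2=0\}}\varphi=0$ for all test functions $\varphi$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nondeg}
There is an absolute constant $c_0>0$ with the following property. Let $q$ lie on a fixed compact subarc of $\Gamma$, and let $h=q_2>0$ be small enough. Let $O$ be the component of $\{u>0\}\cap B_{h/2}(q)$ adjacent to $q$. Then $\sup_Ou>c_0h^{3/2}$.
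\end{lemma}

\begin{proof}
The component $\Gamma'$ of $\Gamma\cap B_{h/2}(q)$ through $q$ borders $O$, and has length at least $h/2$ in $B_{h/4}(q)$. In $B_{h/2}(q)$, the measure $\Delta(u\chi_O)+C$ dominates $\sqrt{h/2}$ times arclength on $\Gamma'$. Test it with a cutoff equal to $1$ on $B_{h/4}(q)$. This gives $h^{3/2}\le C'\sup_Ou+Ch^2$ with $C'$ absolute.
\end{proof}

By Lemma \ref{lem:growth}, the classification of V\u arv\u aruc\u a and Weiss \cite[Section 4, in particular Theorem 4.6]{VW12} applies. It states that, for continuous $f$, under \eqref{eq:growth}, and when the free boundary is an injective curve near $0$, one of the following holds.
\begin{enumerate}
\item[(S)] The functions $r^{-3/2}u(rx)$ converge locally uniformly to $\frac{\sqrt2}3\rho^{3/2}\cos\frac32(\theta-\frac\pi2)\,\chi_{\{\pi/6<\theta<5\pi/6\}}$. The two half-arcs are tangent at $0$ to the rays $\theta=\pi/6$ and $\theta=5\pi/6$.
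\item[(F)] We have $0\in\Sigma^u$ and $u=o(|x|^{3/2})$. The half-arcs are tangent to opposite horizontal rays.
\item[(C)] We have $M(0^+)=0$, and the half-arcs are tangent to the same horizontal ray.
\end{enumerate}

Case (C) does not occur, by \cite[Theorem I]{DPY}. For completeness we give a short planar proof, using a height function as in \cite{McC}. After a reflection, the fluid in a small square $(-r,r)^2$ lies in $\{0<x_2<x_1\}$. Its maximal height $\eta(t)$ over $x_1=t$ is $o(t)$. Put
\[
I(t)=\int_0^ru(t,x_2)\,dx_2\le C\eta(t)^{5/2}=o(t^{5/2}).
\]
Test $\Delta u+f(u)\chi$ with functions of $x_1$, and keep only the contribution of the points $(t,\eta(t))\in\Gamma$. This gives $I''\ge\sqrt\eta-C\eta\ge cI^{1/5}$ in distributions. So $I$ is convex, zero for $t\le0$, and positive for $t>0$. Multiplying by $I'$ and integrating, we get $(I')^2\ge cI^{6/5}$. Hence $I\ge ct^{5/2}$, a contradiction.

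In case (S), the origin is a Stokes corner. To see this we use De Silva's theorem \cite[Theorem 1.1]{DS}. It concerns a one-phase solution $U$ in $B_1$ with $0$ on its free boundary, with $|\Delta U|\le\varepsilon$ in $\{U>0\}$, and with $|\nabla U|=g$ on the free boundary. If $g(0)=1$, $[g]_{C^{0,\beta}}\le\varepsilon$ and $(x_2-\varepsilon)^+\le U\le(x_2+\varepsilon)^+$ for a small universal $\varepsilon$, then the free boundary in $B_{1/2}$ is a $C^{1,\alpha}$ graph with universal bounds. By (S), this applies after normalization in $B_{c|q|}(q)$, for a small fixed $c$ and all $q\in\Gamma\setminus\{0\}$ near $0$. The rescaled graphs converge uniformly to straight lines, so their tangents converge as well.

To prove Theorem \ref{II}, it remains to exclude (F).

\section{Nonexistence of horizontally flat points}\label{sec:flat}

Throughout this section we assume (F). For each $\varepsilon>0$, the cone $\mathcal C_\varepsilon=\{x_2>\varepsilon|x_1|\}$ contains no free boundary points near $0$. Since the density is full, $u>0$ in $\mathcal C_\varepsilon$ near $0$.

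Because $f$ is merely continuous, we do not subtract solutions from one another. We compare them through the following lemma.

\begin{lemma}\label{lem:touch}
Let $g$ be continuous on $[\alpha,\beta]\subset[0,\infty)$, and positive and $C^1$ on $(\alpha,\beta)$. Let $v$ be a primitive of $1/g$, possibly infinite at the endpoints. Let $\psi$ be smooth with $|\nabla\psi|=1$, and put $S=v(u)-\psi$ on $\{\alpha\le u\le\beta\}$.
\begin{enumerate}
\item[(i)] In $\{\alpha<u<\beta\}$ we have, with a locally bounded vector field $B$,
\[
\Delta S+B\cdot\nabla S=-\frac{f+gg'}g(u)-\Delta\psi .
\]
\item[(ii)] Let $u(x)>0$, $\nabla u(x)\ne0$ and $g(u(x))=0$. If $u(x)=\beta$, then $S$ has no local minimum at $x$. If $u(x)=\alpha$, then $S$ has no local maximum at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta v(u)=-f(u)/g(u)-g'(u)|\nabla v(u)|^2$ and $|\nabla v(u)|^2=1+(\nabla v(u)+\nabla\psi)\cdot\nabla S$. This gives (i). For (ii), note that at a zero of $g$ the function $v$ is infinite or has infinite slope.
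\end{proof}

Since $u$ is a $C^2$ function of two variables in $\{u>0\}$, almost every positive number is a regular value of $u$, by the Morse--Sard theorem. A $C^1$ function maps null sets to null sets. We obtain the following selection rule.
\begin{equation}
\text{A set of levels that a $C^1$ function maps onto an interval contains a regular value of $u$.}\tag{R}
\end{equation}

\subsection{Proof of Theorem \ref{II}(i)}

\step1 \emph{We have $f(0)=0$ and $\sigma_2=o(\sigma_1^2)$ at $0$.} If $f(0)<0$, then $F^-\ge cz$ and $(O_0)$ fails. So $f(0)\ge0$.

Let $\lambda_r=\sup_{B_r}f^-(u)$, which tends to $0$. The function $u-\lambda_r(x_2^2-x_1^2/4)$ is superharmonic in $\mathcal C_{1/2}\cap B_r$ and nonnegative on the sides. Suppose it is positive on $\overline{\mathcal C_{1/2}}\cap\partial B_r$. Then it dominates a positive multiple of the homogeneous harmonic function of this cone. The opening exceeds $2\pi/3$, so that function has degree less than $3/2$, contradicting \eqref{eq:growth}. Hence
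\[
0<\min_{\overline{\mathcal C_{1/2}}\cap\partial B_r}u\le\lambda_rr^2\quad\text{for all small }r.
\]
This rules out $f(0)>0$. Thus $f(0)=0$ and $\Lambda_r\to0$.

Harnack's inequality now gives $\sup_{\mathcal C_\varepsilon\cap B_r}u=o(r^2)$ for every $\varepsilon$. Take $\varepsilon=1/(8C_0)$ and use \eqref{eq:half} outside the cone. We get $\|u\|_r\le\frac18\|u\|_{2r}+o(r^2)$, and by iteration $\|u\|_r=o(r^2)$. By \eqref{eq:half} again, $u(x)\le o(|x|)\,x_2^+$. Lemma \ref{lem:nondeg} then gives $q_2^{3/2}\le o(|q|)\,q_2$ for $q\in\Gamma$, which is the claim.

\step2 \emph{The function $Q=\frac\kappa2(G+z^2)-F$ satisfies $\int_0dz/\sqrt{Q^+}=\infty$.} If $G\ge z^2$ near $0$, this follows from $(O_\kappa)$. Otherwise $G(z_j)<z_j^2$ for some $z_j\to0$, and then $\int_0^{z_j}\sqrt{Q^+}\le(1+\sqrt\kappa)z_j^2$. By the Cauchy--Schwarz inequality, $\int_0^{z_j}dz/\sqrt{Q^+}\ge(1+\sqrt\kappa)^{-1}$ for all $j$. So the integral diverges.

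\step3 \emph{A radial barrier.} Fix $k>0$ with $\max\{k^2,2k\}\le\kappa/2$. Put $R=4/k$ and $\psi=R-|x-Re_2|$. By Step 1 there is $\rho<R/2$ such that $u>0$ on $E\setminus\{0\}$, where $E=\overline{B_\rho}\cap\{\psi\ge0\}$. On $E$ we have $\Delta\psi\ge-k/2$ and $\psi\le\rho$. Let $m=\min_{E\cap\partial B_\rho}u>0$, and choose $p>0$ so small that
\[
\int_0^m\frac{dz}{\sqrt{2(2p+Q)^+}}>\rho .
\]
Let $P$ solve $P'=k\sqrt{(P-F)^+}$ with $P(0)=p$. Since $P$ is nondecreasing, $P\le p+kz\sqrt P+kG$. Hence $P\le2p+k^2z^2+2kG$, and so $P-F\le2p+Q$.

If $P>F$ on $[0,m]$, put $s=0$ and $b=m$. Otherwise use (R) to choose $s\in(0,p)$ such that the first zero $b<m$ of $P-s-F$ is a regular value of $u$. On $[0,b]$ let $g=\sqrt{2(P-s-F)}$ and $v(z)=\int_0^z1/g$. Then $f+gg'=P'\ge kg/\sqrt2$. So $S=v(u)-\psi$ is a strict supersolution in Lemma \ref{lem:touch}(i).

Suppose that $S$ has a negative minimum on $E\cap\{u\le b\}$. At a minimum point, $\psi>0$ and hence $u>0$. Also $u<m$ there, because $v(m)>\rho$ when $b=m$. So the point is interior to $E$, and Lemma \ref{lem:touch} gives a contradiction. Thus $S\ge0$, and $u(0,t)\ge g(0)t/2$ for small $t>0$. This contradicts \eqref{eq:growth}. \qed

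\subsection{Proof of Theorem \ref{II}(ii)}

Assume that $(O_0)$ holds and that both half-arcs leave $\{x_2=0\}$. By part (i), we may assume that $(O_\kappa)$ fails for every $\kappa>0$. Then, for each $\kappa>0$, we have $\kappa G>F$ a.e.\ near $0$. In particular $G(z)>0$ for $z>0$.

We shall compare $u$ with laminar profiles of slope about $\sqrt h$. Above the origin $u$ lies below such a profile, and near the surface points of height $h$ it lies above. The maximum principle extends these two regions to the boundary of a Jordan domain, where they are forced to cross.

\step1 \emph{The domain.} Choose $s_-<0<s_+$ such that $\sigma_2(s_\pm)>0$ and $\Gamma$ is not horizontal at $\sigma(s_\pm)$. Put $x^*=-e_2$, and choose $R$ with $\sigma([s_-,s_+])\subset B_R(x^*)$. Fix $m>0$ such that $F\le G/(2R)$ on $[0,m]$. If $F\le0$ near $0$, we also require $F\le0$ on $[0,m]$.

From $\sigma(s_\pm)$ draw short horizontal segments $\ell_\pm$ into the fluid. Along them $u$ increases, by the Bernoulli condition. Join their far ends by a simple arc $\gamma$ on the fluid side of a thin neighborhood of the subarc. We obtain a Jordan domain $U\subset\{u>0\}$ with
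\[
\partial U=\sigma([s_-,s_+])\cup\ell_+\cup\gamma\cup\ell_-,\qquad\overline U\subset B_R(x^*)\cap\{u<m\}.
\]
Near each $\sigma(t)$ with $s_-<t<s_+$, $U$ coincides with $\{u>0\}$.

\step2 \emph{Choice of levels.} We claim that, for a sequence of numbers $p\to0$, there are levels $0<b\le a\le m$ with the following properties.
\begin{enumerate}
\item[(a)] $2F<p$ on $[0,b)$ and $F<p$ on $[0,a]$.
\item[(b)] Either $b=m$ and $F\le0$ on $[0,m]$ for all $p$, or else $b\to0$, $2F(b)=p$, and $b$ is a regular value of $u$.
\item[(c)] If $O\subset U$ is open and $u\le a$ on $\partial O$, then $u\le a$ in $O$.
\end{enumerate}
If $F\le0$ on $[0,m]$, take $a=b=m$ and any $p$.

Otherwise there are $z^*\to0$ with $F(z^*)=\max_{[0,z^*]}F>0$. Put $\Theta=F-G/R$, so that $\Theta\le-G/(2R)<0$ on $(0,m]$. Let $a$ be the largest maximum point of $\Theta$ on $[z^*,m]$. Since $\Theta(a)\ge\Theta(z^*)\to0$, we have $a\to0$. Since $G$ is nondecreasing, $F(a)=\max_{[0,a]}F>0$. By (R), there is a regular value $b<a$ of $u$ with $F(b)>F(a)/2$ and $F<F(b)$ on $[0,b)$. With $p=2F(b)$, (a) and (b) hold.

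Suppose that (c) fails. As $s\uparrow\Theta(a)$, the last point of $[a,m]$ at which $\Theta=s$ tends to $a$. So (R) provides a regular value $c$ of $u$ with
\[
a<c<\sup_Ou,\qquad F(c)>0,\qquad\Theta<\Theta(c)\ \text{ on }(c,m].
\]
On $[c,m]$ put $g=\sqrt{2(\Theta(c)-\Theta)}$. Then $g^2\ge2F^-$, and so $f+gg'=\sqrt{F^-}/R\le g/R$. Take $\psi=-|x-x^*|$, for which $\Delta\psi<-1/R$ in $U$. By Lemma \ref{lem:touch}, $v(u)-\psi$ has no maximum on $O\cap\{u\ge c\}$. But this set is compact and nonempty. This proves (c).

\step3 \emph{The profiles.} Define
\[
v(z)=\int_0^z\frac{ds}{\sqrt{p-2F(s)}}\quad(z\le b),\qquad\tilde v(z)=\int_0^z\frac{ds}{\sqrt{2p-2F(s)}}\quad(z\le a).
\]
Let $Y$ and $\tilde Y$ be their inverses, continued to $[0,\infty)$ by the constants $b$ and $a$. Then $Y\le\tilde Y$. By (b) and $(O_0)$, $Y(R)\to0$ as $p\to0$. By Lemma \ref{lem:touch}(i), both $S=v(u)-x_2$ and $\tilde S=\tilde v(u)-x_2$ solve homogeneous linear equations with no zeroth-order term.

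Put $h=9p/c_0^2$, and from now on let $p$ be small. For $z\le6\sqrt p\,h$ we have $|2F(z)|\le Cp^{3/2}\le p/2$. Therefore
\begin{equation}\label{eq:Y}
\tfrac12\sqrt p\,t\le Y(t)\le\tilde Y(t)\le2\sqrt p\,t\qquad(0\le t\le3h).
\end{equation}
Since $u=o(|x|^{3/2})$, it follows that
\begin{equation}\label{eq:axis}
u(0,t)\le Y(t/4)\quad\text{on the segment }I=\{0\}\times[0,3h]\subset\overline U .
\end{equation}
Let $\tau_-<0<\tau_+$ be the parameters nearest to $0$ at which $\sigma_2=h$. They lie in $(s_-,s_+)$.

\step4 \emph{A continuum on which $u$ is small.} By \eqref{eq:axis}, the point $(0,3h)$ belongs to the open set $\{x\in U:u<b,\ S<-2h\}$. Let $\mathcal V_0$ be its component, and $\mathcal V=\overline{\mathcal V_0}$. On $\mathcal V$ we have $S\le-2h$, and hence
\begin{equation}\label{eq:valley}
x_2\ge2h,\qquad u\le Y(x_2).
\end{equation}

We claim that $\mathcal V$ meets $\partial U$. Suppose not. By the strong maximum principle, the minimum of $S$ over $\mathcal V$ is attained at some $x\in\partial\mathcal V_0\subset U$. There $S<-2h$, so $u(x)=b$. Thus $b<m$, and $b$ is a regular value. Near $x$ the set $\{u<b\}$ is connected and $S<-2h$ on it, so it lies in $\mathcal V_0$. Hence $S$ has a local minimum at $x$, contrary to Lemma \ref{lem:touch}(ii).

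Take $w\in\mathcal V\cap\partial U$. By \eqref{eq:valley}, $w\notin\sigma([\tau_-,\tau_+])$. Also $w\notin\gamma$, because $Y(R)<\min_\gamma u$. By symmetry we may assume that $w\in\sigma((\tau_+,s_+])\cup\ell_+$. Let $\mathcal A$ be the closed arc of $\partial U$ that runs from $0$ to $w$ through $q=\sigma(\tau_+)$. On $\Gamma$ we have $u=0$, and along $\ell_+$ the function $u$ increases while $x_2$ is constant. Therefore
\begin{equation}\label{eq:A}
u\le\tilde Y(x_2)\quad\text{on }\mathcal A\cup\mathcal V\cup I .
\end{equation}

\step5 \emph{A path that avoids it.} The ball $B_{h/2}(q)$ misses $\ell_-\cup\gamma\cup\ell_+$, so the set $O$ of Lemma \ref{lem:nondeg} lies in $U$. By that lemma and \eqref{eq:Y}, there is $\xi\in O$ with
\[
u(\xi)>c_0h^{3/2}=3\sqrt p\,h\ge\tilde Y(\xi_2).
\]
Let $O'$ be the component of $\{x\in U:u>\tilde Y(x_2)\}$ that contains $\xi$. Suppose that $u\le\tilde Y(x_2)$ on all of $\partial O'$. Then $u\le a$ in $O'$ by (c). So $\tilde S$ is defined on $\overline{O'}$, positive in $O'$, and nonpositive on $\partial O'$. This contradicts the maximum principle, which applies up to the level $a$ because $F(a)<p$. Hence there is $\xi'\in\partial O'$ with $u(\xi')>\tilde Y(\xi_2')$. Necessarily $\xi'\in\partial U$, and $\xi'\notin\mathcal A$ by \eqref{eq:A}.

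Join $q$ to $\xi$ by a path in $O\cup\{q\}$, and $\xi$ to $\xi'$ by a path in $O'\cup\{\xi'\}$. The latter is possible because $\overline U$ is homeomorphic to a closed disc. The second path misses $\mathcal V\cup I$ by \eqref{eq:A}. The first lies in $B_{h/2}(q)\subset\{x_2<2h\}$, so it misses $\mathcal V$. It also misses $I$: from $u(\xi)>c_0h^{3/2}$ and $u=o(|x|^{3/2})$ we get $|\xi|/h\to\infty$.

We have found a path in $\overline U$ from $q$ to $\xi'$ that is disjoint from the continuum $\mathcal V\cup I\subset\overline U$. This continuum contains $0$ and $w$, and these two points separate $q$ from $\xi'$ on $\partial U$. That is impossible in a closed disc. \qed

\section{Sharpness and periodic waves}\label{sec:ex}

Suppose that $u\in C^1(\Omega)$ is positive exactly in $\{x_n>0\}$ and vanishes elsewhere. Suppose also that it is a classical solution of $\Delta u=-f(u)$ in $\{x_n>0\}$, with $|\nabla u|\le Cx_n^+$. Integration by parts gives \eqref{eq:dom}. So $u$ is a weak solution, and every point of $\Omega\cap\{x_n=0\}$ lies in $\Sigma^u$.

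\begin{example}[Laminar flows]\label{ex:lam}
Assume that $(O_0)$ fails. Then $F\le0$ near $0$, and $z\mapsto\int_0^z(-2F)^{-1/2}$ is finite and strictly increasing. Its inverse $Y$ is $C^1$, with $Y'=\sqrt{-2F(Y)}$ and $Y(0)=Y'(0)=0$. Where $Y'>0$ we have $Y''=-f(Y)$. The same holds at the zeros of $Y'$ with $Y>0$, because there $F$ has a local maximum and $f(Y)=0$. Hence $u=Y(x_n^+)$ is a solution of the above type in a thin strip.

For $f=-z|\log z|^p$ with $p>2$, we get $t\sim c|\log Y(t)|^{1-p/2}$. So $u$ vanishes to infinite order at $0$. Since $r\frac d{dr}\log(r^{1-n}J)=2D$, the frequency is unbounded. This completes the proof of Theorem \ref{I}.
\end{example}

\begin{proof}[Proof of Theorem \ref{III}]
Example \ref{ex:lam} shows that $(O_0)$ is necessary. Assume $(O_0)$, and let $u$ be a periodic wave. If $\sigma_2\not\equiv0$, then by periodicity every half-arc leaves $\{x_2=0\}$, and Theorem \ref{II}(ii) applies.

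It remains to exclude $\sigma_2\equiv0$. In that case $u>0$ for $0<x_2\le\delta$, with $\delta$ small. Let $m=\min_{\{x_2=\delta\}}u$ and $v(z)=\int_0^z(p-2F)^{-1/2}$. If $F\le0$ on some $[0,b]$ with $b<m$, use $(O_0)$ to choose $p>0$ with $v(b)>\delta$. Otherwise use (R) to choose $p>0$ such that $p-2F$ has a first zero $b<m$ that is a regular value of $u$.

By periodicity, $S=v(u)-x_2$ attains its minimum on $\{0\le x_2\le\delta,\ u\le b\}$. Suppose the minimum is negative. By the choice of $b$ and Lemma \ref{lem:touch}(ii), it is attained only where $0<x_2<\delta$ and $0<u<b$. By the strong maximum principle, the set of minimum points is then both open and closed in the plane, which is absurd. So $S\ge0$, and $u\ge cx_2$ near the surface. This contradicts Lemma \ref{lem:growth}.
\end{proof}

Our last example is built from locally radial pieces, like the solutions considered by Brock \cite{Bro}.

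\begin{example}[A stagnant segment under $(O_0)$]\label{ex:circles}
Let $\Xi\in C^\infty(\R)$ satisfy $\Xi=0$ on $(-\infty,0]$, $\Xi=1$ on $[1,\infty)$, and $\Xi'>0$ on $(0,1)$. In $\Omega=(-1,1)^2$ put
\[
y_k=2^{-k},\quad R_k=8/y_k,\quad d_k(x)=R_k-|x-(R_k+y_k)e_2|,\quad u=\sum_{k\ge1}e^{-k^2}\,\Xi(4d_k/y_k).
\]
We have $d_k\le0$ for $x_2\le y_k$, and $d_k\ge y_k-1/R_k>y_k/4$ for $x_2\ge2y_k$. So the $k$th term is nonconstant only in the strip $y_k<x_2<2y_k$. The function $u$ is smooth, and positive exactly in $\{x_2>0\}$.

Let $z_k=\sum_{i\ge k}e^{-i^2}$. In the $k$th strip, $u=Y_k(d_k)$ with $Y_k(t)=z_{k+1}+e^{-k^2}\Xi(4t/y_k)$. Define $f$ on $[z_{k+1},z_k]$ by
\[
f(Y_k(t))=-Y_k''(t)+\frac{Y_k'(t)}{R_k-t}\qquad(0\le t\le y_k/4),
\]
and let $f=0$ at $0$ and on $[z_1,\infty)$. Then $f$ is continuous and $\Delta u=-f(u)$. So $u$ is a weak solution whose surface is a segment of flat points. However,
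\[
F(z_k)-F(z_{k+1})=\int_0^{y_k/4}\frac{Y_k'(t)^2}{R_k-t}\,dt>0 .
\]
Hence $F(z_k)>0$ for all $k$, and $(O_0)$ holds. The exception in Theorem \ref{II}(ii) therefore occurs.
\end{example}

\end{document}
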